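\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=teal, urlcolor=teal, citecolor=violet]{hyperref}
\usepackage{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{range}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\cc}{\mathbb C}
\newcommand{\mat}{\mathrm M_k(\cc)}
\newcommand{\sta}{\mathrm P(\cc^k)}
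\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ress}{\rho^{\mathrm{ess}}_\alpha}
\newcommand{\Pur}{\textbf{\textup{(Pur)}}}
\newcommand{\wPur}{\textbf{\textup{(wPur)}}}
\newcommand{\Erg}{\textbf{\textup{(Erg)}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Quantum trajectories. Exact spectral gap]{Quantum Trajectories. Exact Spectral Gap \& the Role of Purification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Markov operator of a quantum trajectory is known to have a spectral gap on H\"older functions under a purification and an irreducibility assumption. We characterize the existence of this gap. For piecewise analytic measurements, we compute the essential spectral radius and show that quasi-compactness is equivalent to an algebraic condition weaker than purification. For arbitrary measurements, we give a necessary and sufficient contraction criterion and prove that, outside an explicit disc, the spectrum is that of the underlying quantum channel. When there are countably many outcomes, purification turns out to be necessary and we obtain the exact size of the gap. We also prove the conjectured $n^{-1/2}$ Berry--Esseen bound for the norm of the associated matrix product.
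\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quantum system that is measured indirectly, again and again, follows a random path called a quantum trajectory. These processes are the standard description of monitored systems in quantum optics \cite{HR06,WM10}. The speed at which they lose memory of their initial state governs both their relaxation and the fluctuations of their time averages.

Mathematically, the measurement is encoded in a measure $\mu$ on $\mat$ such that
\begin{equation}\label{eq:stoch}
\int v^*v\dd\mu(v)=\id .
\end{equation}
The trajectory is the Markov chain $(\hat x_n)$ on the projective space $\sta$ with kernel
\[
\Pi f(\hat x)=\int f(v\cdot\hat x)\,\|vx\|^2\dd\mu(v).
\]
Its average evolution is given by the quantum channel $\Phi(X)=\int v^*Xv\dd\mu(v)$, a linear map on a space of dimension $k^2$.

Maassen and K\"ummerer \cite{MK06} identified dark subspaces as the obstruction to the purification of trajectories. Assuming there are none, \Pur, together with an irreducibility condition, \Erg, Benoist, Fraas, Pautrat and Pellegrini \cite{BFPP19} proved uniqueness of the invariant measure and exponential convergence in Wasserstein distance. Limit theorems followed in \cite{BFP23}. Under the same two assumptions, Benoist, Hautec\oe ur and Pellegrini \cite[Theorem~3.2]{BHP24} showed that $\Pi$ is quasi-compact on H\"older spaces and that its peripheral spectrum is a finite group of simple eigenvalues. That theorem is our starting point. It gives neither the size of the gap nor a converse.

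Several works have appeared since. Hautec\oe ur \cite{Hau25} extended the gap to tilted operators, under irreducibility and contraction assumptions. Bompais, Amini, Garrahan and Gu\c t\u a \cite{BAGG26} gave an explicit rate of purification. Benoist, Lill and Vogel \cite{BLV26} proved that a non-singular randomization of the probe observable forces purification when $\Phi$ is irreducible. Without \Pur, the invariant measures were classified by Benoist, Pellegrini and Szczepanek \cite{BPS24}. To our knowledge, no necessary and sufficient condition for the gap was available.

This article provides one. Two mechanisms can make $\Pi$ quasi-compact. Nearby states can be brought together by the matrices, which is purification, or their separation can be absorbed by a small change of a continuous outcome. We introduce a weak purification condition \wPur\ that accounts for both. It implies quasi-compactness for every $\mu$. For piecewise analytic $\mu$, a class containing all discrete and all absolutely continuous measures, we prove
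\[
\text{the conclusion of \cite[Theorem~3.2]{BHP24} holds}\iff \wPur\text{ and }\Erg\text{ hold}.
\]
This comes from an exact formula for the essential spectral radius. For the remaining measures we also give a necessary and sufficient criterion. It is a contraction property and is not algebraic.

We then turn to the size of the gap. Let $a_1\ge a_2$ denote the two largest singular values of a matrix, and for $0<\alpha\le1$ let
\begin{equation}\label{eq:kappa}
g_\alpha(n)=\int (a_1^{2-\alpha}a_2^{\alpha})(v_n\dotsb v_1)\dd\mu^{\otimes n},\qquad \kappa_\alpha=\lim_{n\to\infty}g_\alpha(n)^{1/n}.
\end{equation}
We show that on $\alpha$-H\"older functions, and outside the disc of radius $\kappa_\alpha$, the operator $\Pi$ has exactly the spectrum of $\Phi$. For discrete $\mu$, the essential spectral radius equals $\kappa_\alpha$, so the gap is determined. Finally, we improve the Berry--Esseen rate for the norm of the matrix product from $n^{-1/4}$ to $n^{-1/2}$, as conjectured in \cite{BHP24}.

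Some ingredients have precedents. Approximating the state by a function of the outcomes alone is the key idea of \cite{BFPP19}. The quantity $g_\alpha$ appears in the Doeblin--Fortet inequality of \cite{Hau25}, which bounds the essential spectral radius from above. The equality case in Section~\ref{sec:qc} is close to an argument of \cite{BAGG26}. Exact essential spectral radii are known for transfer operators of expanding maps \cite{GL03}, and quasi-compactness of general contracting random maps is studied in \cite{BM24}. Our contraction coefficients are in the spirit of the asymptotic strong Feller property of \cite{HM06}.

\bigskip
Section~\ref{sec:def} fixes the notation and Section~\ref{sec:results} states the results. In Section~\ref{sec:channel} we compare $\Pi$ with $\Phi$. Section~\ref{sec:ess} computes the essential spectral radius, and Section~\ref{sec:gap} deduces the results on the gap. The Berry--Esseen bound is proved in Section~\ref{sec:BE}, and Section~\ref{sec:ex} gives two examples. Two auxiliary lemmas are proved in the appendix.

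\section{Definitions}\label{sec:def}

We follow the notation of \cite{BHP24}. Let $k\ge2$. The class in $\sta$ of a nonzero vector $x$ is $\hat x$. Conversely, given $\hat x$, the letter $x$ denotes a unit representative. We write $v\cdot\hat x=\widehat{vx}$ and use the metric
\[
d(\hat x,\hat y)=\sqrt{1-|\langle x,y\rangle|^2}=\|x\wedge y\|=\dist(y,\cc x).
\]
The compact set of orthonormal pairs $(x,y)$ of vectors of $\cc^k$ is denoted by $\cP$.

Throughout, $0<\alpha\le1$. The space $C^\alpha$ of complex $\alpha$-H\"older functions on $\sta$ has norm $\|f\|_\alpha=\|f\|_\infty+m_\alpha(f)$, where $m_\alpha(f)$ is the H\"older coefficient. For a bounded operator $L$ on $C^\alpha$, $\rho_\alpha(L)$ is its spectral radius. Its essential spectral radius $\ress(L)$ is the infimum of the $r$ such that the spectrum in $\{|z|>r\}$ consists of finitely many eigenvalues with Riesz projectors of finite rank. The operator is \emph{quasi-compact} if $\ress(L)<\rho_\alpha(L)$.

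The Borel measure $\mu$ satisfies \eqref{eq:stoch}, and we may assume $\mu(\{0\})=0$. Let $W_n=v_n\dotsb v_1$. Under the law $\pp_{\hat x}$ of the trajectory started at $\hat x$, the first $n$ outcomes have distribution $\|W_nx\|^2\dd\mu^{\otimes n}$ and $\hat x_n=W_n\cdot\hat x$. We set $\pp_\nu=\int\pp_{\hat x}\dd\nu(\hat x)$. By \eqref{eq:stoch},
\begin{equation}\label{eq:k}
\int\|W_n\|^2\dd\mu^{\otimes n}\le\int\tr(W_n^*W_n)\dd\mu^{\otimes n}=k .
\end{equation}
Since $(a_1^{2-\alpha}a_2^\alpha)(A)=\|A\|^{2-2\alpha}\|{\wedge^2}A\|^\alpha$, the function $g_\alpha$ is submultiplicative. Hence the limit in \eqref{eq:kappa} exists, and $\kappa_\alpha\le1$ by \eqref{eq:k}.

For a function $f$ on $\sta$, let $\tilde f(w)=\|w\|^2f(\hat w)$ for $w\neq0$, and $\tilde f(0)=0$. Then
\[
\Pi^nf(\hat x)=\int\tilde f(W_nx)\dd\mu^{\otimes n},\qquad \|\Pi^nf\|_\infty\le\|f\|_\infty .
\]
For $X\in\mat$, let $q_X(\hat x)=\langle x,Xx\rangle$, and let $\cQ$ be the space of these functions. The map $X\mapsto q_X$ is injective and $\Pi q_X=q_{\Phi(X)}$. Thus $\Pi|_\cQ$ is a copy of $\Phi$.

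\begin{definition}
A \emph{parametrization} of $\mu$ is a countable decomposition
\[
\mu=\mu_0+\sum_{i}(\mathbf v_i)_*\big(p_i(u)\dd u\big),
\]
where $\mu_0$ is any measure, $\mathbf v_i$ is a real-analytic map from an open set $U_i\subset\rr^{d_i}$ to $\mat$, and $p_i:U_i\to[0,\infty)$ is measurable. We allow $d_i=0$, with $\rr^0$ a point of mass one. The parametrization is \emph{trivial} if $\mu_0=\mu$ and \emph{complete} if $\mu_0=0$. The measure $\mu$ is \emph{piecewise analytic} if it has a complete parametrization.
\end{definition}

Discrete (purely atomic) measures are piecewise analytic, with all $d_i=0$. So are measures with a density on an analytic submanifold, and countable sums of such measures.

Given a parametrization, let $\Xi$ be the disjoint union of the $U_i$ and, if $\mu_0\ne0$, of a copy of $\mat$. Let $\lambda$ be the measure on $\Xi$ equal to $p_i\dd u$ on $U_i$ and to $\mu_0$ on $\mat$. Let $\mathbf v:\Xi\to\mat$ be $\mathbf v_i$ on $U_i$ and the identity on $\mat$. Then $\mathbf v_*\lambda=\mu$, and we view $W_n=\mathbf v(u_n)\dotsb\mathbf v(u_1)$ as a function of $u\in\Xi^n$. Up to the order of the factors, each piece of $\Xi^n$ is a product $\mat^l\times U$ with $U$ open in some $\rr^d$. On this piece we define the real vector space
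\[
\cT_n(u)=\{cW_n(u)+\partial_\tau W_n(u):\ c\in\cc,\ \tau\in\rr^d\}\subset\mat,
\]
where $\partial_\tau$ is the directional derivative in the variables of $U$.

\section{Results}\label{sec:results}

\subsection{Assumptions}
A subspace with orthogonal projector $\pi$ is \emph{dark} if, for every $n$, $\pi W_n^*W_n\pi$ is $\mu^{\otimes n}$-almost everywhere a multiple of $\pi$. The assumptions of \cite{BFPP19,BHP24} are the following.

\medskip
\noindent\Pur\ There is no dark subspace of dimension two.

\medskip
\noindent\Erg\ Among the nonzero subspaces $E$ such that $vE\subset E$ for $\mu$-almost every $v$, exactly one is minimal.
\medskip

Our condition refers to a parametrization. Call $(x,y)\in\cP$ \emph{rigid} if, for every $n$ and $\lambda^{\otimes n}$-almost every $u$,
\begin{equation}\label{eq:rigid}
\|W_nx\|=\|W_ny\|\qquad\text{and}\qquad \Re\langle Tx,W_ny\rangle=0\quad\text{for all }T\in\cT_n(u).
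\end{equation}

\noindent\wPur\ There is no rigid pair.
\medskip

Since $\cc W_n\subset\cT_n$, a rigid pair spans a dark plane. Hence \Pur\ implies \wPur. When $\cT_n=\cc W_n$ for all $n$, the two conditions coincide. This is the case for the trivial parametrization, and for a discrete measure parametrized by its atoms. None of these assumptions is in force unless stated.

\subsection{Spectral gap}
Lemma~\ref{lem:approx} below shows that $\Pi$ is bounded on $C^\alpha$ with $\rho_\alpha(\Pi)=1$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $0<\alpha\le1$.
\begin{enumerate}
\item If \wPur\ holds for some parametrization of $\mu$, then $\Pi$ is quasi-compact on $C^\alpha$.
\item If $\Pi$ is quasi-compact on $C^\alpha$, then \wPur\ holds for every complete parametrization of $\mu$.
\item Whenever $\Pi$ is quasi-compact on $C^\alpha$, there is a decomposition $C^\alpha=\mathcal F\oplus\mathcal G_\alpha$ into closed $\Pi$-invariant subspaces, with $\rho_\alpha(\Pi|_{\mathcal G_\alpha})<1$ and
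\[
\mathcal F=\operatorname{span}\{q_X:\ \Phi(X)=zX\text{ for some }z\in U(1)\}.
\]
The eigenvalues of $\Pi|_{\mathcal F}$ are all simple if and only if \Erg\ holds. In that case they form a finite subgroup of $U(1)$.
\end{enumerate}
\end{theorem}

For piecewise analytic $\mu$, the conclusion of \cite[Theorem~3.2]{BHP24} is therefore equivalent to \wPur\ and \Erg. For discrete $\mu$, it is equivalent to \Pur\ and \Erg. Section~\ref{sec:ex} shows that \wPur\ is strictly weaker than \Pur, and that completeness cannot be dropped from Item~(2).

The next theorem quantifies the gap. Let $r_\Phi$ be the largest modulus of an eigenvalue of $\Phi$ in the open unit disc, with $r_\Phi=0$ if there is none.

\begin{theorem}\label{thm:size}
Let $0<\alpha\le1$.
\begin{enumerate}
\item If $|z|>\kappa_\alpha$, then $z$ is in the spectrum of $\Pi$ on $C^\alpha$ if and only if it is an eigenvalue of $\Phi$. Moreover, for every $l\in\nn$,
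\[
\ker(z-\Pi)^l=\{q_X:\ (z-\Phi)^l(X)=0\}.
\]
\item We have $\kappa_\alpha<1$ if and only if \Pur\ holds. In that case $\rho_\alpha(\Pi|_{\mathcal G_\alpha})\le\max(\kappa_\alpha,r_\Phi)$.
\item If $\mu$ is discrete, then $\ress(\Pi)=\kappa_\alpha$. If in addition \Pur\ holds, then
\[
\rho_\alpha(\Pi|_{\mathcal G_\alpha})=\max(\kappa_\alpha,r_\Phi).
\]
\end{enumerate}
\end{theorem}

For example, take a purifying measurement of a qubit with Kraus matrices $v_i$. Then $g_1(n)=(\sum_i|\det v_i|)^n$, so the gap on Lipschitz functions is exactly
\[
1-\max\Big(\sum_i|\det v_i|,\ r_\Phi\Big).
\]

\subsection{Essential spectral radius}
A \emph{test sequence} at $(x,y)\in\cP$ consists of pairs $(x_j,y_j)\to(x,y)$ in $\cP$, numbers $t_j\in(0,1]$ tending to $0$, and functions $f_j$ such that
\begin{equation}\label{eq:small}
m_\alpha(f_j)\le1,\qquad\|f_j\|_\infty\le1,\qquad\|f_j\|_\infty\to0 .
\end{equation}
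The local contraction coefficient of $\Pi^n$ at $\hat x$, in the direction $y$, is
\[
\vartheta_n(x,y)=\sup\ \limsup_{j\to\infty}\ t_j^{-\alpha}\big|\Pi^nf_j(\widehat{x_j+t_jy_j})-\Pi^nf_j(\hat x_j)\big|,
\]
where the supremum is over the test sequences at $(x,y)$. By a diagonal argument, $\vartheta_n$ is upper semicontinuous on $\cP$. Given a parametrization, we also define the explicit integral
\[
I_n(x,y)=\int\|W_nx\|^{2-\alpha}\dist\big(W_ny,\cT_nx\big)^\alpha\dd\lambda^{\otimes n},\qquad \cT_nx=\{Tx:T\in\cT_n\}.
\]

\begin{theorem}\label{thm:ess}
Let $0<\alpha\le1$. For every $\mu$,
\[
\ress(\Pi)=\lim_{n\to\infty}\Big(\max_\cP\vartheta_n\Big)^{1/n}=\inf_{n}\Big(\max_\cP\vartheta_n\Big)^{1/n}.
\]
For every parametrization, $\vartheta_n\le I_n\le1$. If the parametrization is complete, then $\vartheta_n=I_n$, and so
\[
\ress(\Pi)=\lim_{n\to\infty}\Big(\max_\cP I_n\Big)^{1/n}.
\]
\end{theorem}

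This leads to a criterion that requires no regularity of $\mu$.

\begin{theorem}\label{thm:general}
For every $\mu$ and $0<\alpha\le1$, the following are equivalent.
\begin{enumerate}
\item $\Pi$ is quasi-compact on $C^\alpha$.
\item For every $(x,y)\in\cP$ spanning a dark plane, there is $n$ such that $\vartheta_n(x,y)<1$.
\end{enumerate}
If $\alpha<1$, they are also equivalent to the following condition, which does not involve $\alpha$.
\begin{enumerate}
\setcounter{enumi}{2}
\item For every $\varepsilon>0$ there are $n\in\nn$ and $\delta>0$ such that, whenever $d(\hat x,\hat x')<\delta$, the trajectories started at $\hat x$ and $\hat x'$ can be coupled so that $d(\hat x_n,\hat x_n')\le\varepsilon\, d(\hat x,\hat x')$ with probability at least $1-\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two questions are left open. When $\mu$ is not piecewise analytic, we have no algebraic form of the criterion of Theorem~\ref{thm:general}. When $\mu$ is not discrete, $\ress(\Pi)$ may be smaller than $\kappa_\alpha$, and we do not locate the eigenvalues whose modulus lies between these two numbers.
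\end{remark}

\subsection{Limit theorem}
Assume \Pur, \Erg, and that $\int(\|v\|^{2-\tau}+\|v\|^{2+\delta})\dd\mu<\infty$ for some $\tau\in(0,2)$ and $\delta>0$. By \cite[Theorem~3.9]{BHP24}, $\log\|W_nx_0\|$ satisfies a central limit theorem with drift $\gamma$ and variance $\sigma^2$. If $\sigma>0$, the same theorem gives a constant $C$ such that, for all $n$ and all initial laws $\nu$,
\begin{equation}\label{eq:BEvec}
\sup_{u\in\rr}\big|\pp_\nu[\log\|W_nx_0\|-n\gamma\le u\sigma\sqrt n]-\mathcal N(0,1)((-\infty,u])\big|\le\frac C{\sqrt n}.
\end{equation}
For $\log\|W_n\|$, the rate obtained there is $n^{-1/4}$.

\begin{theorem}[Berry--Esseen bound]\label{thm:BE}
Under these assumptions, if $\sigma>0$, there is $\tilde C$ such that, for all $n$ and all $\nu$,
\[
\sup_{u\in\rr}\big|\pp_\nu[\log\|W_n\|-n\gamma\le u\sigma\sqrt n]-\mathcal N(0,1)((-\infty,u])\big|\le\frac{\tilde C}{\sqrt n}.
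\]
\end{theorem}

This rate is optimal. Indeed, take $k=2$, a probability vector $(p_1,p_2)$ with distinct positive entries, and the four Kraus matrices $\sqrt{p_j}\,e_je_i^*$. Then $\log\|W_n\|$ is an affine image of a binomial variable, so it has atoms of order $n^{-1/2}$.

\section{Reduction to the quantum channel}\label{sec:channel}

The following lemma says that $\Pi^n$ maps into $\cQ$ up to an error of order $g_\alpha(n)$, measured in H\"older norm.

\begin{lemma}\label{lem:approx}
For all $f\in C^\alpha$ and $n\in\nn$, there is $X\in\mat$ such that
\[
\|\Pi^nf-q_X\|_\alpha\le5\,g_\alpha(n)\,m_\alpha(f).
\]
Moreover $\|\Pi^nf\|_\alpha\le5k\|f\|_\alpha$. In particular $\rho_\alpha(\Pi)=1$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $m_\alpha(f)\le1$. Let $A\in\mat$ have largest singular values $a_1\ge a_2$. Let $e=e(A)$ be a unit vector with $AA^*e=a_1^2e$, chosen as a Borel function of $A$. Set $h=f-f(\hat e)$ and
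\[
R_A(\hat x)=\tilde h(Ax)=\tilde f(Ax)-f(\hat e)\,q_{A^*A}(\hat x).
\]
The component of $Ax$ orthogonal to $e$ has norm at most $a_2$. Hence $|h(A\cdot\hat x)|\le(a_2/\|Ax\|)^\alpha$ when $Ax\ne0$, and $\|R_A\|_\infty\le a_1^{2-\alpha}a_2^\alpha$.

Now take $\hat x,\hat y$ with $\|Ax\|\ge\|Ay\|$ and $Ax\ne0$. Choose the representatives so that $\|x-y\|\le\sqrt2\,d(\hat x,\hat y)$. We have
\[
R_A(\hat x)-R_A(\hat y)=\big(\|Ax\|^2-\|Ay\|^2\big)h(A\cdot\hat x)+\|Ay\|^2\big(f(A\cdot\hat x)-f(A\cdot\hat y)\big),
\]
where the last term is $0$ if $Ay=0$. The first term has modulus at most
\[
2\|Ax\|\,a_1\|x-y\|\,(a_2/\|Ax\|)^\alpha\le2\sqrt2\,a_1^{2-\alpha}a_2^\alpha\,d(\hat x,\hat y).
\]
The second has modulus at most
\[
\|Ay\|^2\Big(\frac{a_1a_2\,d(\hat x,\hat y)}{\|Ax\|\|Ay\|}\Big)^\alpha\le a_1^{2-\alpha}a_2^\alpha\,d(\hat x,\hat y)^\alpha .
\]
Thus $\|R_A\|_\alpha\le5a_1^{2-\alpha}a_2^\alpha$. Integrating with $A=W_n$ proves the first claim, with
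\[
X=\int f(\hat e(W_n))\,W_n^*W_n\dd\mu^{\otimes n}.
\]
Since $\|q_X\|_\alpha\le3\|X\|\le3k\|f\|_\infty$ and $g_\alpha(n)\le k$, the second claim follows. The last one then follows from $\Pi\one=\one$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}, Item~(1)]
Let $\bar\Pi$ be the operator induced by $\Pi$ on the Banach space $C^\alpha/\cQ$. By Lemma~\ref{lem:approx}, $\|\bar\Pi^n\|\le5g_\alpha(n)$, so $z-\bar\Pi$ is invertible for $|z|>\kappa_\alpha$. It follows that $z-\Pi$ is bijective if and only if its restriction to $\cQ$ is, and that $\ker(z-\Pi)^l\subset\cQ$. We conclude by recalling that $\Pi|_\cQ$ is a copy of $\Phi$.
\end{proof}

\section{Proof of the essential spectral radius formula, Theorem~\ref{thm:ess}}\label{sec:ess}

\subsection{The optimal Doeblin--Fortet constant}
We use Hennion's theorem in the following form.

\begin{theorem}[\cite{Hen93}; see also {\cite[Chapter~XIV]{HH01}}]\label{thm:hennion}
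Let $L$ be a bounded operator on a Banach space $(\mathcal B,\|\cdot\|)$. Let $|\cdot|$ be a continuous norm on $\mathcal B$ for which $L$ is bounded and the unit ball of $\mathcal B$ is totally bounded. If $\|L^nf\|\le r_n\|f\|+R_n|f|$ for all $n$ and $f$, then the essential spectral radius of $L$ is at most $\liminf_n r_n^{1/n}$.
\end{theorem}

Define
\[
\theta_n=\lim_{\varepsilon\downarrow0}\ \sup\{m_\alpha(\Pi^nf):\ m_\alpha(f)\le1,\ \|f\|_\infty\le\varepsilon\}.
\]
This is the largest value of $\limsup_jm_\alpha(\Pi^nf_j)$ over sequences satisfying \eqref{eq:small}.

\begin{lemma}\label{lem:theta}
We have $\theta_n=\max_\cP\vartheta_n$ and $\vartheta_{n+l}\le\theta_l\vartheta_n$. Moreover,
\[
\ress(\Pi)=\lim_n\theta_n^{1/n}=\inf_n\theta_n^{1/n}.
\]
\end{lemma}

\begin{proof}
For $(x,y)\in\cP$ we have $d(\hat x,\widehat{x+ty})=t/\sqrt{1+t^2}$, so $\vartheta_n\le\theta_n$. Suppose $\theta_n>0$. Choose $f_j$ as in \eqref{eq:small} and points $\hat x_j\neq\hat x_j'$ at which the H\"older quotient of $\Pi^nf_j$ tends to $\theta_n$. Since $\|\Pi^nf_j\|_\infty\to0$, we have $d(\hat x_j,\hat x_j')\to0$. So $\hat x_j'=\widehat{x_j+t_jy_j}$ with $(x_j,y_j)\in\cP$ and $t_j\to0$. A subsequence is a test sequence at some pair $(x,y)$, and $\vartheta_n(x,y)=\theta_n$.

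If $(f_j)$ satisfies \eqref{eq:small} and $\eta>0$, then so does $(\Pi^lf_j/(\theta_l+\eta))$ for large $j$. This gives $\vartheta_{n+l}\le\theta_l\vartheta_n$. Hence $(\theta_n)$ is submultiplicative, and $\theta_n^{1/n}$ converges to its infimum.

Given $n$ and $\eta>0$, choose $\varepsilon$ for which the supremum defining $\theta_n$ is at most $\theta_n+\eta$. Dividing $f$ by $\max(m_\alpha(f),\|f\|_\infty/\varepsilon)$, we get
\[
\|\Pi^nf\|_\alpha\le(\theta_n+\eta)\|f\|_\alpha+\big(1+(\theta_n+\eta)/\varepsilon\big)\|f\|_\infty .
\]
Take $\eta=n^{-n}$. The Arzel\`a--Ascoli theorem and Theorem~\ref{thm:hennion} yield $\ress(\Pi)\le\lim_n\theta_n^{1/n}$.

Conversely, let $r>\ress(\Pi)$ be such that the circle $|z|=r$ avoids the spectrum. Let $P$ be the Riesz projector for the part of the spectrum outside this circle. It has finite rank, and $\|\Pi^n(1-P)\|\le Cr^n$ for all $n$. Let $(f_j)$ satisfy \eqref{eq:small}, and let $h$ be a limit point of the bounded sequence $(Pf_j)$. For every $N$,
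\[
\|\Pi^Nh\|_\infty\le\limsup_j\big(\|\Pi^Nf_j\|_\infty+\|\Pi^N(1-P)f_j\|_\alpha\big)\le2Cr^N .
\]
All eigenvalues of $\Pi$ on the range of $P$ have modulus larger than $r$, so $h=0$. Therefore $\|Pf_j\|_\alpha\to0$, which gives $\theta_n\le2Cr^n$. Letting $r$ decrease to $\ress(\Pi)$ ends the proof.
\end{proof}

It remains to compare $\vartheta_n$ with $I_n$. Given a test sequence at $(x,y)$ and a matrix $A$, set
\[
\Delta_j(A)=t_j^{-\alpha}\big(\tilde f_j(Ax_j+t_jAy_j)-\tilde f_j(Ax_j)\big).
\]
Lemma~\ref{lem:homog} gives
\begin{equation}\label{eq:dom}
|\Delta_j(A)|\le4\|A\|^2 .
\end{equation}
Since $\|x_j+t_jy_j\|^2=1+t_j^2$, we also have
\begin{equation}\label{eq:Delta}
t_j^{-\alpha}\big(\Pi^nf_j(\widehat{x_j+t_jy_j})-\Pi^nf_j(\hat x_j)\big)=\int\Delta_j(W_n)\dd\lambda^{\otimes n}+o(1).
\end{equation}

\subsection{Upper bound}
The idea is to compensate part of the displacement of the state by a translation of the outcome.

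\begin{lemma}\label{lem:translate}
Let $U\subset\rr^d$ be open and $W:U\to\mat$ smooth. Let $p\ge0$ be measurable with $\int_U\|W\|^2p\dd u<\infty$. Set $\cT=\{cW+\partial_\tau W:c\in\cc,\tau\in\rr^d\}$. For every test sequence at $(x,y)$,
\[
\limsup_j\Big|\int_U\Delta_j(W)\,p\dd u\Big|\le\int_U\|Wx\|^{2-\alpha}\dist(Wy,\cT x)^\alpha\,p\dd u .
\]
\end{lemma}

\begin{proof}
Both integrands vanish where $W=0$, so we remove this closed set from $U$. Then $p$ is locally integrable. Fix $\tau\in\rr^d$ and $c\in\cc$. We first show that, if $p$ has compact support in $U$,
\begin{equation}\label{eq:fixedtau}
\limsup_j\Big|\int\Delta_j(W)\,p\dd u\Big|\le\int\|Wx\|^{2-\alpha}\|Wy+\partial_\tau Wx-cWx\|^\alpha\,p\dd u .
\end{equation}
By \eqref{eq:dom} and approximation in $L^1$, we may assume that $p$ is smooth. Put
\[
w_j(u)=W(u)x_j,\qquad w_j'(u)=W(u+t_j\tau)(x_j+t_jy_j).
\]
For large $j$, a translation of the variable gives
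\begin{align*}
\int\tilde f_j\big(W(u)(x_j+t_jy_j)\big)p(u)\dd u&=\int\tilde f_j(w_j'(u))\,p(u+t_j\tau)\dd u\\
&=\int\tilde f_j(w_j'(u))\,p(u)\dd u+O(t_j\|f_j\|_\infty).
\end{align*}
Uniformly on the support of $p$, we have $\|w_j'\|^2-\|w_j\|^2=O(t_j)$ and
\[
\dist(w_j',\cc w_j)\le\|w_j'-(1+t_jc)w_j\|=t_j\|Wy+\partial_\tau Wx-cWx\|+o(t_j).
\]
Apply Lemma~\ref{lem:homog} to $\tilde f_j(w_j')-\tilde f_j(w_j)$. Since $t_j\|f_j\|_\infty=o(t_j^\alpha)$, we obtain \eqref{eq:fixedtau}.

Now let $p$ be general and $\eta>0$. Using a countable dense set of pairs $(\tau,c)$, partition $U$ into countably many Borel sets $B$, relatively compact in $U$, on each of which a single pair satisfies
\[
\|Wy+\partial_\tau Wx-cWx\|\le\dist(Wy,\cT x)+\eta\|W\| .
\]
Apply \eqref{eq:fixedtau} to each $p\one_B$ and sum, which \eqref{eq:dom} allows. This gives the stated bound up to an error $\eta^\alpha\int\|W\|^2p\dd u$. Let $\eta\to0$.
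\end{proof}

On each piece $\mat^l\times U$ of $\Xi^n$, we apply Lemma~\ref{lem:translate} with the variables in $\mat^l$ fixed. We then integrate over these variables and sum over the pieces. By \eqref{eq:dom} and \eqref{eq:k}, the reverse Fatou lemma applies, and \eqref{eq:Delta} yields $\vartheta_n\le I_n$.

Next, the weighted arithmetic--geometric mean inequality gives
\begin{equation}\label{eq:amgm}
\|W_nx\|^{2-\alpha}\dist(W_ny,\cT_nx)^\alpha\le\|W_nx\|^{2-\alpha}\|W_ny\|^\alpha\le\big(1-\tfrac\alpha2\big)\|W_nx\|^2+\tfrac\alpha2\|W_ny\|^2 .
\end{equation}
The right-hand side has integral $1$, so $I_n\le1$.

\subsection{Lower bound}
Assume the parametrization is complete, and fix $n$ and $(x,y)\in\cP$. We test $\Pi^n$ against the distance to a compact set that carries most of the law of $\hat x_n$.

The space $\Xi^n$ is now a countable disjoint union of open subsets of Euclidean spaces. On the open set $\Omega=\{u:W_n(u)x\ne0\}$, the map $\phi(u)=W_n(u)\cdot\hat x$ is real-analytic. Let $\Omega'\subset\Omega$ be the set of full measure given by Lemma~\ref{lem:cone}. For $\eta>0$, inner regularity provides a nonempty compact set $K\subset\Omega'$ such that
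\[
\int_{\Omega\setminus K}\|W_n\|^2\dd\lambda^{\otimes n}<\eta .
\]
Let $S=\phi(K)$. We take $(x_j,y_j)=(x,y)$, $t_j=1/j$ and
\[
f_j=\min\big(d(\cdot,S),\sqrt{t_j}\big)^\alpha .
\]
This is a test sequence at $(x,y)$.

Fix $u\in K$ and consider the curve $\zeta(t)=W_n(u)\cdot\widehat{x+ty}$. The velocity at $t=0$ of a curve $t\mapsto\widehat{w+tw'}$ is identified isometrically with the projection of $w'/\|w\|$ on $w^\perp$. Hence
\[
\dist\big(\zeta'(0),\ran\mathrm d\phi(u)\big)=\frac{\dist(W_ny,\cT_nx)}{\|W_nx\|}.
\]
Since $f_j(\phi(u))=0$, we have $\Delta_j(W_n(u))\ge0$, and Lemma~\ref{lem:cone} gives
\[
\liminf_j\Delta_j(W_n(u))\ge\|W_nx\|^{2-\alpha}\dist(W_ny,\cT_nx)^\alpha .
\]
Outside $\Omega$, we have $\Delta_j(W_n)\ge0$ and the integrand of $I_n$ vanishes. The set $\Omega\setminus K$ contributes at most $4\eta$ in modulus to the integral in \eqref{eq:Delta}, and at most $\eta$ to $I_n(x,y)$. Fatou's lemma on $K$ therefore gives $\vartheta_n(x,y)\ge I_n(x,y)-5\eta$.

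Thus $\vartheta_n=I_n$. Together with Lemma~\ref{lem:theta}, this proves Theorem~\ref{thm:ess}.\qed

\section{Proof of the spectral gap results}\label{sec:gap}

\subsection{Quasi-compactness}\label{sec:qc}
We begin with two observations. First, $\theta_1\le1$ by Theorem~\ref{thm:ess}, so $\vartheta_{n+1}\le\vartheta_n\le1$ by Lemma~\ref{lem:theta}. By upper semicontinuity, the sets $\{\vartheta_n=1\}$ form a decreasing sequence of compact subsets of $\cP$. The operator $\Pi$ is quasi-compact if and only if $\theta_n<1$ for some $n$, that is, if and only if one of these sets is empty. Hence
\begin{equation}\label{eq:crit}
\Pi\text{ is quasi-compact on }C^\alpha\iff\text{no pair satisfies }\vartheta_n(x,y)=1\text{ for all }n .
\end{equation}

Second, $I_n(x,y)=1$ if and only if both inequalities in \eqref{eq:amgm} are equalities almost everywhere. The second one is an equality exactly when $\|W_nx\|=\|W_ny\|$. Given this, the first one is an equality exactly when $W_ny$ is orthogonal to $\cT_nx$ for the real inner product $\Re\langle\cdot,\cdot\rangle$. These are the conditions \eqref{eq:rigid}, so
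\begin{equation}\label{eq:rigidI}
(x,y)\text{ is rigid}\iff I_n(x,y)=1\text{ for all }n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Items~(1) and (2)]
Combine \eqref{eq:crit} and \eqref{eq:rigidI}. For Item~(1) use $\vartheta_n\le I_n\le1$, and for Item~(2) use $\vartheta_n=I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For the trivial parametrization, the rigid pairs are those spanning a dark plane. By \eqref{eq:rigidI}, any other pair satisfies $\vartheta_n\le I_n<1$ for some $n$. So (1) and (2) are equivalent by \eqref{eq:crit}.

Assume (1) and let $\varepsilon>0$. Since $\theta_n\to0$, there are $n$ and $\eta>0$ such that $m_\alpha(\Pi^nf)\le\varepsilon^{1+\alpha}$ whenever $m_\alpha(f)\le1$ and $\|f\|_\infty\le\eta$. Up to an additive constant, this covers all functions that are $1$-Lipschitz for the metric $\min(d^\alpha,\eta)$. By Kantorovich--Rubinstein duality, there is a coupling with
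\[
\ee\big[\min(d(\hat x_n,\hat x_n')^\alpha,\eta)\big]\le\varepsilon^{1+\alpha}d(\hat x,\hat x')^\alpha .
\]
Markov's inequality gives (3), with $\delta=\eta^{1/\alpha}/\varepsilon$.

Assume (3) and $\alpha<1$. Fix $\varepsilon\in(0,1)$ and the corresponding $n$ and $\delta$. To bound $\theta_n$, it is enough to consider real functions $f$ with $m_\alpha(f)\le1$ and points at distance $t=d(\hat x,\hat x')\in(0,\delta)$. Let $s=t/\varepsilon$ and
\[
f^s(\hat a)=\inf_{\hat b}\big(f(\hat b)+s^{\alpha-1}d(\hat a,\hat b)\big),\qquad h=f-f^s .
\]
Then $m_1(f^s)\le s^{\alpha-1}$ and $0\le h\le s^\alpha$. Moreover $|h(\hat a)-h(\hat b)|\le2d(\hat a,\hat b)^\alpha$ when $d(\hat a,\hat b)\le s$. Lemma~\ref{lem:approx} with exponent $1$, applied to $f^s$ minus one of its values, gives $m_1(\Pi^nf^s)\le10k\,s^{\alpha-1}$. Using the coupling for $h$, we obtain
\[
|\Pi^nf(\hat x)-\Pi^nf(\hat x')|\le10k\,s^{\alpha-1}t+2(\varepsilon t)^\alpha+\varepsilon s^\alpha=\big((10k+1)\varepsilon^{1-\alpha}+2\varepsilon^\alpha\big)t^\alpha .
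\]
For small $\varepsilon$ this gives $\theta_n<1$, and (1) follows.
\end{proof}

\subsection{Peripheral spectrum}
Without purification, Theorem~\ref{thm:size} says nothing about the unit circle, so we need another argument. Its first step is a classical use of martingales.

\begin{lemma}\label{lem:periph}
Assume $\Pi$ is quasi-compact on $C^\alpha$. If $f\in C^\alpha$ and $\Pi f=zf$ with $|z|=1$, then $f\in\cQ$.
\end{lemma}

\begin{proof}
Assume $f\ne0$. Under every $\pp_{\hat x}$, the bounded martingale $z^{-n}f(\hat x_n)$ converges almost surely to a limit $L$. For $l\in\nn$, set
\[
h_l(\hat x)=\ee_{\hat x}[L^l]=\lim_nz^{-ln}\,\Pi^n(f^l)(\hat x).
\]
The powers of $\Pi$ are bounded on $C^\alpha$, so $h_l\in C^\alpha$. By dominated convergence, $\Pi h_l=z^lh_l$. If $|f|$ is maximal at $\hat x$, then $L=f(\hat x)$ almost surely under $\pp_{\hat x}$, so $h_l\ne0$. Thus every $z^l$ is an eigenvalue, and quasi-compactness forces $z^m=1$ for some $m\in\nn$.

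Quasi-compactness also forces the $h_l$ to be linearly dependent. So there is a nonzero polynomial $\chi$ such that $\ee_{\hat x}[\chi(L)]=0$ for all $\hat x$. Since $L=\lim_nf(\hat x_{mn})$, the Markov property gives $\ee_{\hat x}[\chi(L)\mid\hat x_0,\dots,\hat x_{mn}]=0$ for all $n$. By martingale convergence, $\chi(L)=0$ almost surely. With $\psi=|\chi\circ f|$, we conclude that
\begin{equation}\label{eq:psi}
\Pi^{mn}\psi\to0\quad\text{pointwise and boundedly}.
\end{equation}

Let $\nu_0$ be the uniform probability measure on $\sta$. For $A\in\mat$, set
\[
\Psi(A)=\int\tilde\psi(Ax)\dd\nu_0(\hat x),\qquad D(A)=\inf_{q\in\cQ}\ \sup_{\hat x}|\tilde f(Ax)-q(\hat x)| .
\]
Both functions are continuous, nonnegative and homogeneous of degree two. Suppose $A\neq0$ and $\Psi(A)=0$. Then $\chi\circ f$ vanishes on the projective space of the range of $A$. This set is connected and $\chi$ has finitely many roots, so $f$ equals a constant $c$ on it. Hence $\tilde f(Ax)=c\,q_{A^*A}(\hat x)$ and $D(A)=0$.

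By compactness of the unit sphere of $\mat$, for every $\eta>0$ there is thus $C_\eta$ such that $D(A)\le\eta\|A\|^2+C_\eta\Psi(A)$ for all $A$. Since $f=\Pi^{mn}f$,
\[
\inf_{q\in\cQ}\|f-q\|_\infty\le\int D(W_{mn})\dd\mu^{\otimes mn}\le\eta k+C_\eta\int\Pi^{mn}\psi\dd\nu_0 .
\]
Let $n\to\infty$, using \eqref{eq:psi}, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~(3)]
Let $\mathcal F$ and $\mathcal G_\alpha$ be the range and the kernel of the Riesz projector for the spectrum on the unit circle. Then $\rho_\alpha(\Pi|_{\mathcal G_\alpha})<1$. The powers of $\Pi$ are bounded, so $\mathcal F$ is spanned by eigenfunctions. Lemma~\ref{lem:periph} gives the stated description of $\mathcal F$.

The remaining claims concern $\Phi$ alone. Under \Erg, the eigenvalues of $\Phi$ of modulus one are simple and form a finite group of roots of unity. This is a consequence of Perron--Frobenius theory \cite{EHK78}; see the proof of \cite[Proposition~B.2]{BHP24}. If \Erg\ fails, there are two minimal invariant subspaces, and their intersection is $\{0\}$. Each supports a density matrix fixed by the adjoint of $\Phi$, so the eigenvalue $1$ is not simple.
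\end{proof}

\subsection{Size of the gap}
\begin{proof}[Proof of Theorem~\ref{thm:size}, Items~(2) and (3)]
If \Pur\ holds, \cite[Lemma~3.6]{BFPP19} states that $g_1(n)$ decays exponentially. H\"older's inequality and \eqref{eq:k} give $g_\alpha(n)\le k^{1-\alpha}g_1(n)^\alpha$, so $\kappa_\alpha<1$. If \Pur\ fails, let $x$ be a unit vector in a dark plane. On this plane, $W_n$ is almost everywhere $\|W_nx\|$ times an isometry. Hence $a_2(W_n)\ge\|W_nx\|$ and $g_\alpha(n)\ge1$.

Under \Pur, the operator $\Pi$ is quasi-compact by Theorem~\ref{thm:main}, and the spectrum of $\Pi|_{\mathcal G_\alpha}$ is the part of the spectrum of $\Pi$ in the open unit disc. Item~(1) then gives
\begin{equation}\label{eq:sandwich}
\max\big(\ress(\Pi),r_\Phi\big)\le\rho_\alpha(\Pi|_{\mathcal G_\alpha})\le\max(\kappa_\alpha,r_\Phi).
\end{equation}
This proves Item~(2).

Let $\mu$ be discrete and parametrized by its atoms. This parametrization is complete and $\cT_n=\cc W_n$, so
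\[
I_n(x,y)=\int\|W_nx\|^{2-2\alpha}\|W_nx\wedge W_ny\|^\alpha\dd\mu^{\otimes n}\le g_\alpha(n).
\]
If $e_1,e_2$ are orthonormal eigenvectors of $A^*A$ for the eigenvalues $a_1^2,a_2^2$, then
\[
\|Ax\|^{2-2\alpha}\|Ax\wedge Ay\|^\alpha\ge a_1^{2-\alpha}a_2^\alpha\,|\langle e_1,x\rangle|^{2-2\alpha}\,|\langle e_1\wedge e_2,x\wedge y\rangle|^\alpha .
\]
Average over $(x,y)$ with the unitarily invariant probability measure on $\cP$. The product of the last two factors has a mean $c>0$ that depends only on $k$ and $\alpha$. Therefore
\[
c\,g_\alpha(n)\le\max_\cP I_n\le g_\alpha(n),
\]
and Theorem~\ref{thm:ess} gives $\ress(\Pi)=\kappa_\alpha$. With \eqref{eq:sandwich}, this proves Item~(3).
\end{proof}

\section{Proof of the Berry--Esseen bound, Theorem~\ref{thm:BE}}\label{sec:BE}

We pass from vectors to the norm by a change of measure. This step uses only \eqref{eq:stoch}.

\begin{proposition}\label{prop:transfer}
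Let $n\in\nn$ and $\varepsilon>0$. Let $F:\rr\to\rr$ be $\varepsilon$-Lipschitz, and assume that $|\pp_{\hat x}[\log\|W_nx\|\le u]-F(u)|\le\varepsilon$ for all $\hat x$ and $u$. Then, for all $\hat x$ and $u$,
\[
\big|\pp_{\hat x}[\log\|W_n\|\le u]-F(u)\big|\le\big(1+2k^2(3+\log k)\big)\varepsilon .
\]
\end{proposition}

\begin{proof}
Since $\|W_nx\|\le\|W_n\|$, the two distribution functions differ at $u$ by $\sum_{j\ge0}\pp_{\hat x}[B_j]$, where
\[
B_j=\big\{\log\|W_nx\|\le u,\ \ u+j<\log\|W_n\|\le u+j+1\big\}.
\]
On $B_j$ we have $\|W_nx\|^2\le e^{-2j}\|W_n\|^2$. Some vector $e_i$ of the canonical basis satisfies $\|W_n\|^2\le k\|W_ne_i\|^2$. On $B_j$, for this vector, $\log\|W_ne_i\|$ lies in the interval
\[
J_j=\big(u+j-\tfrac12\log k,\ u+j+1\big].
\]
Consequently,
\[
\pp_{\hat x}[B_j]=\int_{B_j}\|W_nx\|^2\dd\mu^{\otimes n}\le k\,e^{-2j}\sum_{i=1}^k\pp_{\hat e_i}\big[\log\|W_ne_i\|\in J_j\big].
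\]
By assumption, each probability on the right is at most $2\varepsilon+\varepsilon|J_j|\le(3+\log k)\varepsilon$. We conclude with $\sum_{j\geq0}e^{-2j}\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
Let $F$ be the distribution function of $\mathcal N(n\gamma,n\sigma^2)$. By \eqref{eq:BEvec} for Dirac initial laws, Proposition~\ref{prop:transfer} applies with $\varepsilon=\max(C,1/\sigma)/\sqrt n$. It remains to integrate with respect to $\nu$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A gap without purification}
Let $\mu'$ be a discrete measure on $\mathrm M_a(\cc)$ satisfying \eqref{eq:stoch} and \Pur, with $a\ge2$. Let $b\ge2$, and let $\mu$ be the image of $\mu'\otimes\mathrm{Haar}$ under $(w,V)\mapsto w\otimes V$, where $V\in U(b)$. This measure is piecewise analytic. Every subspace $\cc e\otimes\cc^b$ is dark, so \Pur\ fails. Moreover, each $\Pi^n(\hat x,\cdot)$ is carried by countably many orbits of $\id\otimes U(b)$, so it is singular with respect to the uniform measure. We claim that nevertheless
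\[
\ress(\Pi)\le\kappa_\alpha(\mu')<1 .
\]

Write $W_n=A\otimes V$, and let $a_1$, $a_2$ and $e$ be associated with $A$ as in the proof of Lemma~\ref{lem:approx}. For $(x,y)\in\cP$,
\[
W_nx=e\otimes\xi+r,\qquad W_ny=e\otimes\xi'+r',\qquad\|r\|,\|r'\|\le a_2 .
\]
The space $\cT_n$ contains $(\id\otimes B)W_n$ for every $B\in\cc\,\id+\mathfrak u(b)$. If $\xi\ne0$, some such $B$ satisfies $B\xi=\xi'$ and $\|B\|\le2a_1/\|\xi\|$. Then $\dist(W_ny,\cT_nx)\le a_2+2a_1a_2/\|\xi\|$. Now either $\|\xi\|\ge\|W_nx\|/2$ or $\|W_nx\|\le2a_2$. In both cases,
\[
\|W_nx\|\dist(W_ny,\cT_nx)\le5a_1a_2 .
\]
So $I_n$ is at most $5^\alpha$ times the function $g_\alpha(n)$ of $\mu'$, and the claim follows from Theorem~\ref{thm:ess}.

\subsection{Completeness is needed for the converse}
Let $k=2$. Let $t=\varepsilon_0\sum_{j\ge1}\varepsilon_j4^{-j}$, where the $\varepsilon_j$ are independent, $\varepsilon_0$ is uniform on $\{1,2\}$ and the others are uniform on $\{0,1\}$. Let $\mu$ be the law of $e^{it\varsigma}$, where $\varsigma$ is chosen uniformly and independently among the Pauli matrices $\sigma_1$ and $\sigma_3$. This measure has no atoms and is carried by a set of zero length. Hence all its parametrizations are trivial and all pairs are rigid.

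However, the sum of two independent copies of $t$, conditioned on having different values of $\varepsilon_0$, is uniform on $[0,1]$. So the measure $\mu*\mu$, whose Markov operator is $\Pi^2$, has a parametrization containing the two arcs $s\mapsto e^{is\sigma_1}$ and $s\mapsto e^{is\sigma_3}$, $s\in(0,1)$. A rigid pair for it would satisfy $\Re\langle i\sigma_1Wx,Wy\rangle=0$ for $W=e^{is_1\sigma_1}e^{is_2\sigma_3}e^{is_3\sigma_1}$ and almost all $(s_1,s_2,s_3)\in(0,1)^3$. By analyticity this would hold for all $W\in SU(2)$. Then $\Re\langle iHx,y\rangle=0$ for every traceless Hermitian $H$, which is false for $H=i(xy^*-yx^*)$. By Theorem~\ref{thm:main}, $\Pi^2$ is quasi-compact, and so is $\Pi$.

\appendix
\section{Some lemmas}

\begin{lemma}\label{lem:homog}
For $f\in C^\alpha$ and $w,w'\in\cc^k$,
\[
|\tilde f(w')-\tilde f(w)|\le m_\alpha(f)\,\|w\|^{2-\alpha}\dist(w',\cc w)^\alpha+\|f\|_\infty\big|\|w'\|^2-\|w\|^2\big| .
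\]
\end{lemma}

\begin{proof}
This is clear if $w$ or $w'$ vanishes. Otherwise, let $\ell=\min(\|w\|,\|w'\|)$ and let $w''$ be the longer of the two vectors. Then
\[
\tilde f(w')-\tilde f(w)=\ell^2\big(f(\hat w')-f(\hat w)\big)+\big(\|w'\|^2-\|w\|^2\big)f(\hat w'').
\]
We conclude with $d(\hat w,\hat w')=\dist(w',\cc w)/\|w'\|$ and $\ell^2\le\|w\|^{2-\alpha}\|w'\|^\alpha$.
\end{proof}

In the next lemma, tangent spaces carry the Fubini--Study metric. The distance $d$ is the sine of the corresponding Riemannian distance.

\begin{lemma}\label{lem:cone}
Let $\Omega$ be a countable disjoint union of open subsets of Euclidean spaces, and let $\phi:\Omega\to\sta$ be real-analytic. There is a Borel set $\Omega'\subset\Omega$, with Lebesgue-null complement, that has the following property. For every compact $K\subset\Omega'$, every $u\in K$ and every smooth curve $\zeta$ with $\zeta(0)=\phi(u)$,
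\[
\liminf_{t\downarrow0}\ t^{-1}d\big(\zeta(t),\phi(K)\big)\ge\dist\big(\zeta'(0),\ran\mathrm d\phi(u)\big).
\]
\end{lemma}

\begin{proof}
By analyticity, the rank of $\mathrm d\phi$ is locally constant on an open set of full measure. By the constant rank theorem, this set is a countable union of open sets $O_i$ with the following properties. The image $N_i=\phi(O_i)$ is an embedded submanifold, equal to the zero set of a submersion $\psi_i$ defined on a neighborhood of $N_i$. Moreover $\ran\mathrm d\phi(u)=T_{\phi(u)}N_i$ for all $u\in O_i$.

The differential of a smooth map vanishes almost everywhere on the zero set of that map. Applying this to each $\psi_i\circ\phi$, we see that for almost every $u$,
\begin{equation}\label{eq:tangent}
\text{for all }i,\qquad\phi(u)\in N_i\ \Longrightarrow\ \ran\mathrm d\phi(u)\subset T_{\phi(u)}N_i .
\end{equation}
Let $\Omega'$ be the set of points of $\bigcup_iO_i$ that satisfy \eqref{eq:tangent}.

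Let $K$, $u$ and $\zeta$ be as in the statement, with $u\in O_i$. Choose $t_l\downarrow0$ realizing the lower limit, and $u_l\in K$ such that $\phi(u_l)$ is a point of $\phi(K)$ nearest to $\zeta(t_l)$. Passing to a subsequence, $u_l\to u'\in K$, and then $\phi(u')=\phi(u)$. Let $i'$ be such that $u'\in O_{i'}$. For large $l$ we have $\phi(u_l)\in N_{i'}$, so
\[
d\big(\zeta(t_l),\phi(K)\big)\ge d\big(\zeta(t_l),N_{i'}\big)=t_l\dist\big(\zeta'(0),T_{\phi(u)}N_{i'}\big)+o(t_l).
\]
Finally, \eqref{eq:tangent} at $u'$ gives
\[
T_{\phi(u)}N_{i'}=\ran\mathrm d\phi(u')\subset T_{\phi(u)}N_i=\ran\mathrm d\phi(u),
\]
which proves the lemma.
\end{proof}

\end{document}
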